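# Ultrasoft contribution to quarkonium production and annihilation in an arbitrary partial wave

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the third-order ultrasoft correction to quarkonium production and annihilation rates for arbitrary principal quantum number, orbital angular momentum, number of colours and quark masses. So far this correction was known only for $S$ waves, with its non-logarithmic part in the form of numerical tables. Our result consists of finite sums and one momentum integral over explicit Coulomb amplitudes. It reproduces the known $S$-wave poles, logarithms and ground-state constant. We work out the $P$-wave correction, test its poles against the three-loop renormalization of the scalar current, and estimate its size.

## 1 Introduction

The production and annihilation rates of a weakly coupled quarkonium state factorize into a hard matching coefficient and the wave function at the origin. For orbital angular momentum $l$, the $l$th derivative of the wave function takes its place. Up to second order this quantity follows from a Schrödinger equation. At third order (NNNLO) the bound state can also emit and reabsorb an ultrasoft gluon.

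For the energy levels the ultrasoft effect was computed in [1], and it is known for all quantum numbers [2] and for unequal masses [3]. The wave function is harder, because the divergence of the gluon loop overlaps with divergences at the production vertex. Beneke, Kiyo and Penin [4] solved this problem for $S$ waves. They obtained the poles and logarithms analytically, and the remaining constant numerically for $n\le6$ and three colours. The $S$-wave Green function was then tabulated at complex energy and extrapolated to the real axis [5]. Together with the potential insertions [6] and the three-loop matching coefficient [7], these results underlie the NNNLO predictions for the $\Upsilon(1S)$ leptonic width and the top threshold [8].

Less is known for $l>0$. The $P$-wave Green function is available at next-to-leading order [9]. The two-loop anomalous dimensions of the currents [10] and the corresponding $\overline{\rm MS}$ $P$-wave functions at the origin [11] have been obtained, as have the three-loop non-singlet matching coefficients of two $P$-wave currents [12]. To our knowledge the ultrasoft correction has not been computed for any $l>0$.

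In this paper we compute it for all $n$ and $l$, in the subtraction scheme of [4]. We write the correction as an integral over the colour-octet continuum. The three-loop vertex divergence then comes from a single term in the large-momentum tail of the integrand, and a recursion gives this term exactly in $d$ dimensions. Treating such a tail separately goes back to Schwartz's calculation of the Bethe logarithm [13]. A dimensionally regulated version for QED energy levels is given in [14].

## 2 Ultrasoft correction for general orbital angular momentum

### 2.1 Definitions

We use potential NRQCD [15] in $D=d-1=3-2\epsilon$ space dimensions with $\overline{\rm MS}$ scale $\mu$. The leading singlet–octet coupling $g_s\mathbf{r}\cdot\mathbf{E}$ is independent of spin and mass, so the quark masses enter only through $m=2m_1m_2/(m_1+m_2)$.

We measure momenta in an arbitrary unit $\kappa_0$ and energies in $\kappa_0^2/m$, and define
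$$L_p=\ln\frac{\mu}{\kappa_0},\qquad L_u=\ln\frac{\mu m}{\kappa_0^2},\qquad l_2=\ln 2,\qquad \zeta_2=\frac{\pi^2}{6}.$$
The singlet and octet Hamiltonians are
$$H_s=\mathbf p^2-2av,\qquad H_o=\mathbf p^2+2bv,\qquad a=\frac{m\alpha_sC_F}{2\kappa_0},\qquad c\equiv a+b=\frac{m\alpha_sC_A}{4\kappa_0},\tag{1}$$
so that $b/a=1/(N_c^2-1)$. The Fourier transforms of $4\pi/\mathbf q^2$ and $2\pi^2/|\mathbf q|$ are $v=w\,r^{-1+2\epsilon}$ and $v_2=w_2\,r^{-2+2\epsilon}$, with
$$w=e^{\epsilon(2L_p+\gamma_E)}\frac{\Gamma(1-2\epsilon)}{\Gamma(1-\epsilon)},\qquad w_2=4^{-\epsilon}e^{\epsilon(2L_p+\gamma_E)}\Gamma(1-\epsilon).\tag{2}$$

Consider the colour-singlet current containing a symmetric traceless product of $l$ covariant derivatives. It acts as a source for the singlet field, given by the corresponding derivative of $\delta^{(D)}(\mathbf r)$. Let $|\phi\rangle$ be $(H_s-E)^{-1}$ applied to this source, and write its radial function as $r^{1-D/2}\phi(r)$. With $x=\frac12+\epsilon$ and $\nu=l+1-x$, we normalize it such that
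$$\phi=\frac{f_{-\nu}}{2\nu}+G_l(E)\,f_\nu,\qquad f_{\pm\nu}=r^{\pm\nu}\left[1-\frac{aw\,r^{2x}}{2x(x\pm\nu)}+\frac{(aw)^2\,r^{4x}}{8x^2(x\pm\nu)(2x\pm\nu)}+O(Er^2,r^{6x})\right].\tag{3}$$
The $f_{\pm\nu}$ are the two series solutions of the radial equation. Their coefficients are polynomials in $E$.

In dimensional regularization the second current picks out the coefficient of $r^\nu$. Hence $G_l$ is the leading-order current correlator up to a constant factor. Throughout we drop terms polynomial in $E$, which affect neither the bound-state poles nor the cross section for stable quarks. The relative correction to $|R_{nl}^{(l)}(0)|^2$, the squared $l$th derivative of the radial wave function, is
$$\delta^{us}\psi_{nl}=[\delta^{us}G_l]_n,\qquad [X]_n\equiv\frac{\mathrm{Res}_{E=E_n}X}{\mathrm{Res}_{E=E_n}G_l}.\tag{4}$$
As in [4], poles in $\epsilon$ multiply the $D$-dimensional leading-order expression.

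The unsubtracted ultrasoft correction, Eq. (8) of [4] with $\phi$ in place of the $S$-wave Green function, reads in ordinary units
$$g_s^2C_F\,\frac{D-1}{D}\int\frac{d^Dk}{(2\pi)^D}\,\frac k2\,\langle r^i(H_o-E+k)^{-1}r^i\rangle,\qquad \langle O\rangle\equiv\langle\phi|O|\phi\rangle.$$
After integrating over $k$ and adding the counterterms we have
$$\delta^{us}G_l=-\frac{\alpha_sC_F}{3\pi}\frac{\kappa_0^2}{m^2}\,\frac{N\,Z(2\epsilon)-Z_{ct}}{\epsilon},\qquad Z(s)=\langle r^i(H_o-E)^{3-s}r^i\rangle,\tag{5}$$
where
$$N=e^{\epsilon(2L_u+\gamma_E)}\frac{1-\epsilon}{1-\frac23\epsilon}\,\frac{\Gamma(\frac32)}{\Gamma(\frac32-\epsilon)}\,\frac{2\pi\epsilon}{\sin2\pi\epsilon}=\exp\left[n_1\epsilon+\left(\tfrac{31}{18}+\tfrac52\zeta_2\right)\epsilon^2+\dots\right],\tag{6}$$
with $n_1=2L_u+\frac53-2l_2$, and
$$Z_{ct}=\big\langle 8c^3v+16c(a+c)v_2+4c\{\mathbf p^2,v\}+4b(\nabla^2v)\big\rangle+4EG_l.\tag{7}$$
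The matrix element in (7) is the potential counterterm $\delta\tilde V_{c.t.}$ of [4] in position space. The last term is the counterterm for the current with two additional derivatives. We shall see that the same subtractions apply to every $l$.

### 2.2 Calculation

We split the numerator of (5) into a local part, $NZ(0)-Z_{ct}$, and a non-local part, $N[Z(2\epsilon)-Z(0)]$.

*Local part.* The reduction of $Z(0)$ to potentials follows the treatment of the energy levels [1,3]. Put $h=H_s-E$, $V_s=-2av$, $\Delta=2cv$ and $Q^i=\Delta\, r^i-2\nabla^i$. Then $(h+\Delta)r^i=r^ih+Q^i$.

A factor $h$ acting on $\phi$ returns the source, which selects the power $r^\nu$ in the rest of the matrix element. By (3), this power is absent whenever the rest contains a factor of $v$. The remaining term $-2r^i(\mathbf p^2-E)\nabla^i\phi$ is also of this type, by the equation of motion. Therefore $Z(0)=\langle Q^{i\dagger}(h+\Delta)Q^i\rangle$. Omitting terms that vanish for the same reason, the commutators give
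$$\begin{aligned}Q^{i\dagger}\Delta Q^i&=r^2\Delta^3+2(4-D)\Delta^2+2\{\mathbf p^2,\Delta\}+2(\nabla^2\Delta),\\ Q^{i\dagger}hQ^i&=[D-1+(3-D)^2]\Delta^2+4(2-D)V_s\Delta+2(\nabla^2V_s)+2\{\mathbf p^2,h\}.\end{aligned}$$
Using $\langle\{\mathbf p^2,h\}\rangle=2EG_l$ and $\langle\{\mathbf p^2,v\}\rangle=\langle2Ev+4av^2\rangle$, we find
$$\begin{aligned}Z(0)&=\big\langle8c^3r^2v^3+Av^2+8cEv+4b(\nabla^2v)\big\rangle+4EG_l,\\ A&=(16+8\epsilon+16\epsilon^2)c^2+32(1-\epsilon)ac.\end{aligned}\tag{8}$$
At $\epsilon=0$ the operators in (7) and (8) coincide, for any $l$.

The insertions are generated by $\mathcal M(s)=\langle r^{s-2}\rangle=\int_0^\infty dr\,r^{s-1}\phi^2$. Its only non-polynomial singularity at $s=0$ comes from the term $G_lf_\nu f_{-\nu}/\nu$ in $\phi^2$. We may thus define $I_k$ and $I_k'$ by
$$e^{\gamma_Es}\mathcal M(s)=\frac{G_l}{\nu s}+I_0+sI_1+\dots,\qquad e^{\gamma_Es}\mathcal M(1+s)=I_0'+sI_1'+\dots.\tag{9}$$
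The pole term is exact in $\epsilon$. We need the first expansion at $s=2\epsilon,4\epsilon$ and the second at $s=2\epsilon,6\epsilon$. In $NZ(0)-Z_{ct}$ the coefficients of all $I_k$ and $I_k'$ are $O(\epsilon)$, so their three-dimensional values suffice.

The contact potential acts only on $S$ waves, where it gives the square of the known zero-distance Green function (see [6]). With $\kappa=\sqrt{-E}$ and $\lambda=a/\kappa$,
$$\langle(\nabla^2v)\rangle=-\delta_{l0}\left(\frac a\epsilon G_0+\bar G_0^2\right),\qquad \bar G_0=-\kappa-2a\left[\ln2\kappa-L_p-\tfrac12+\gamma_E+\psi(1-\lambda)\right].\tag{10}$$

*Non-local part.* The octet pair has angular momentum $l'=l\pm1$, with weights $\varrho_-=l/(2\nu)$ and $\varrho_+=1-\varrho_-$. Its spectrum is purely continuous. Let $\chi^\pm_p(r)$ be the regular radial solutions, normalized like the Bessel functions $J_{\nu'}(pr)$ with $\nu'=\nu\pm1$. Then
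$$Z(s)=\int_0^\infty\frac{dp\;\sigma(p)}{(p^2-E)^s},\qquad\sigma=p\,(p^2-E)^3\sum_\pm\varrho_\pm M_\pm^2,\qquad M_\pm=\int_0^\infty dr\,r^2\chi_p^\pm\,\phi.\tag{11}$$

At fixed $p$ the density $\sigma$ is finite as $\epsilon\to0$. Its large-$p$ expansion follows from the small-$r$ expansion (3) and contains three kinds of terms.

(i) Terms without $G_l$ are polynomial in $E$.

(ii) Terms with $G_l^2$ fall like $p^{-2l-2}$ and cause no divergence. The reason is that the transform of $rf_\nu$ vanishes without a Coulomb exchange, as is seen from (14) below.

(iii) The interference terms have the form $G_l\,[K_l'\,p^{-2\epsilon}+K_l\,p^{-1-4\epsilon}+O(p^{-2})]$. Here $K_l'$ and $K_l$ are independent of $E$, and of first and second order in $(a,b)$ respectively.

The higher coefficients of $f_{-\nu}$ have poles in $\epsilon$ that cancel against a polynomial pole of $G_l$. Removing both shifts $f_{-\nu}$ by a polynomial multiple of $f_\nu$. By (ii), this changes neither $K'_l$ nor $K_l$.

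We now divide the integral for $Z(2\epsilon)-Z(0)$ at a large momentum $\Lambda$. Below $\Lambda$ we expand in $\epsilon$. Above $\Lambda$ we use (iii) and
$$\int_\Lambda^\infty dp\,p^{-1-4\epsilon}\,(p^{-4\epsilon}-1)=-\frac1{8\epsilon}+2\epsilon\ln^2\Lambda+O(\epsilon^2).$$
The $K_l'$ term only removes the power-like dependence on $\Lambda$. Hence
$$Z(2\epsilon)-Z(0)=-\frac{K_l}{8\epsilon}G_l-2\epsilon B_l+O(\epsilon^2),\qquad B_l=\mathrm{f.p.}\!\int_0^\infty dp\,\sigma(p)\big|_{D=3}\ln(p^2-E).\tag{12}$$
The finite part (f.p.) is the term independent of $\Lambda$ and $\ln\Lambda$ in the large-$\Lambda$ expansion of the integral up to $\Lambda$.

*The coefficient $K_l$.* By scaling we may set $p=w=1$. Define the moments $\chi_j=\int_0^\infty dr\,r^{1-\nu'+2j}\chi(r)$, with an infinitesimal damping at infinity and by analytic continuation in $j$. The radial equation gives
$$\chi_j=4j(\nu'-j)\,\chi_{j-1}+2b\,\chi_{j-1+x}.\tag{13}$$
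For $b=0$ the moments are
$$\chi_j^0=2^{1-\nu'+2j}\,\frac{\Gamma(j+1)}{\Gamma(\nu'-j)}.\tag{14}$$

We need the ratio $t_j=\chi_j/\chi_j^0$ only for integer $j$ and to first order in $b$. At $j=-1$ both moments have a pole arising from $r\to0$, so $t_{-1}=\lim_{r\to0}\chi/J_{\nu'}$. In the Born approximation this equals $1+\pi b\int_0^\infty dr\,r^{2\epsilon}J_{\nu'}Y_{\nu'}$, which follows from
$$\int_0^\infty dr\,r^{s-1}J_{\nu'}Y_{\nu'}=-\frac{\Gamma(\frac s2)\,\Gamma(\nu'+\frac s2)}{2\sqrt\pi\,\Gamma(\frac{1+s}2)\,\Gamma(1+\nu'-\frac s2)}.$$
Equation (13) becomes $t_j-t_{j-1}=2b\chi^0_{j-1+x}/\chi_j^0$, with the solution
$$t_j=1+b\left[-\frac T2\frac{l'!}{(1-2\epsilon)_{l'}}+U\sum_{i=0}^j\frac{(x)_i}{i!}\,\beta_{l'-i}\right].\tag{15}$$
Here $(y)_k=\Gamma(y+k)/\Gamma(y)$, also for negative $k$, and
$$\beta_k=\frac{(1-x)_k}{(1-2\epsilon)_k},\qquad T=\frac{\sqrt\pi\,\Gamma(x)}{\Gamma(1+\epsilon)\Gamma(1-2\epsilon)},\qquad U=\frac{4^\epsilon\pi}{\cos(\pi\epsilon)\,\Gamma(1-2\epsilon)}.$$

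Now insert (3) into $M_\pm$. The leading term of $f_{-\nu}$ gives $\chi_1$ for $l'=l+1$ and $\chi_0$ for $l'=l-1$. The leading term of $f_\nu$ gives $\chi_{\nu'}$ and $\chi_{\nu'+1}$, which (13) reduces to $2b\chi_{l+1}$ and $2b(\chi_l-4\nu\chi_{l-1})$ respectively. Each power of $a$ raises the index by $x$. To the required order,
$$M_+=\frac{\chi_1^0X_+}{2\nu}+2G_l\,\chi^0_{l+1}R_+,\qquad M_-=\frac{\chi_0^0X_-}{2\nu}-4G_l\,\chi^0_{l-1}R_-,$$
where, with $t_j$ taken in the respective channel,
$$\begin{aligned}X_+&=t_1+aU(1+x)\beta_l,\qquad\qquad X_-=t_0+aU\beta_{l-1}\frac{l-1-2\epsilon}{l-2\epsilon},\\ R_+&=b\,t_{l+1}+a\,\frac{l+2}{l+1}\,t_{l+2}+2\epsilon\,a^2U\,\frac{(1+x)_l\,(l+2+x)}{(l+1)\,(l+1)!},\\ R_-&=2b\,(\nu t_{l-1}+lx\,t_l)+2al(1+x)\,t_{l+1}+8\epsilon(1+\epsilon)\,a^2U\,\frac{(1+x)_l}{(l+1)\,(l-1)!}.\end{aligned}\tag{16}$$
The interference term is therefore, exactly in $\epsilon$,
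$$K_l=\frac{4^{2+\epsilon}w^2}{2\nu\,\Gamma(1-x)^2}\left[2\varrho_+\frac{(l+1)!}{(1-x)_l}X_+R_+-\varrho_-\frac{(l-1)!}{(1-x)_{l-1}}X_-R_-\right]_{(2)}.\tag{17}$$
The subscript selects the terms quadratic in $(a,b)$. The second term is absent for $l=0$.

*Three-dimensional quantities.* For $D=3$ the function $\phi$ has the Whittaker representation
$$\sqrt r\,\phi=\frac{r^{l+1}}{(2l+1)!}\int_\kappa^\infty dt\,e^{-tr}(t-\kappa)^{l-\lambda}(t+\kappa)^{l+\lambda}.\tag{18}$$
Moreover $\sqrt r\chi_p=\sqrt{2/(\pi p)}\,F_{l'}(\eta,pr)$, where $\eta=b/p$ and $F_{l'}$ is the regular Coulomb function. Its Laplace transform is
$$\int_0^\infty dr\,r^{l'}e^{-tr}F_{l'}=\sqrt{\mathcal N_{l'}}\;\frac{e^{2\eta\arctan(p/t)}}{(t^2+p^2)^{l'+1}},\qquad\mathcal N_{l'}=4^{l'}p^2\frac{2\pi\eta}{e^{2\pi\eta}-1}\prod_{k=1}^{l'}(k^2p^2+b^2).$$
Generating the remaining powers of $r$ by derivatives, we obtain
$$\sigma=\frac2\pi(p^2-E)^3\sum_\pm\varrho_\pm\,\mathcal N_{l\pm1}\,\mathcal A_\pm^2,\tag{19}$$
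$$\mathcal A_\pm=\int_\kappa^\infty\frac{dt}{(2l+1)!}(t-\kappa)^{l-\lambda}(t+\kappa)^{l+\lambda}g_\pm(t),\qquad g_\pm=(-\partial_t)^{2\mp1}\frac{e^{2\eta\arctan(p/t)}}{(t^2+p^2)^{l+1\pm1}}.$$
Near $\lambda=n$, integrating by parts $n-l$ times makes the bound-state pole explicit:
$$\mathcal A_\pm=\frac{\Gamma(l+1-\lambda)}{(2l+1)!\,\Gamma(n+1-\lambda)}\int_\kappa^\infty dt\,(t-\kappa)^{n-\lambda}(-\partial_t)^{n-l}\left[(t+\kappa)^{l+\lambda}g_\pm\right].\tag{20}$$

To compute $\mathcal M(s)$, put $t=\kappa(1+2y)$ in (18) and expand
$$e^{-2\kappa ry}=\sum_{i\ge0}y^i(1+y)^{-i-2l-s-1}L_i^{2l+s}(2\kappa r).$$
The $y$ integrals are Beta functions. Orthogonality of the Laguerre polynomials then gives, for large $s$ and elsewhere by continuation,
$$\mathcal M(s)=\frac{(2\kappa)^{2l+1-s}}{(2l+1)!^2}\sum_{i\ge0}\frac{\Gamma(i+2l+1+s)}{i!}\left[\frac{\Gamma(s)\,\Gamma(i+l+1-\lambda)}{\Gamma(i+l+1-\lambda+s)}\right]^2.\tag{21}$$
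Only the terms with $i\le n_r=n-l-1$ are singular at $\lambda=n$.

### 2.3 Result

Inserting (7)–(10) and (12) into (5), we arrive at our main result,
$$\boxed{\;\delta^{us}G_l(E)=-\frac{\alpha_sC_F}{3\pi}\frac{\kappa_0^2}{m^2}\left\{\frac{C_l(\epsilon)}{\epsilon^2}\,G_l+V_l-2B_l\right\}\;}\tag{22}$$
up to a polynomial in $E$ and terms of order $\epsilon$. The function $B_l$ is given by (12) and (19), and
$$\begin{aligned}C_l&=-\frac{NK_l}8+\frac{(NA-16ac)\,e^{-4\gamma_E\epsilon}w^2-32c(a+c)\,e^{-2\gamma_E\epsilon}w_2}{4\nu}-4ab(N-1)\delta_{l0},\\ V_l&=n_1Z_{\rm loc}+8c(c-4a)I_0+32c(a+c)\left[I_1+(L_p+l_2)I_0\right]+32c^3\left[I_1'+L_pI_0'\right],\\ Z_{\rm loc}&=16c(c+2a)I_0+8c(c^2+E)I_0'+4EG_l-4b\,\bar G_0^2\,\delta_{l0}.\end{aligned}\tag{23}$$
The result is analytic in $E$. The continuum $E>0$ is reached by rotating the $p$ contour into the lower half plane, so no extrapolation in the width is needed.

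For a bound state we choose $\kappa_0=m\alpha_sC_F/(2n)$, so that $a=n$ and $E_n=-1$. Near the pole $G_l\to2^{2l+1}(n+l)!/[(2l+1)!^2\,n_r!\,(n-\lambda)]$, and $dE\propto d\lambda/\lambda^3$. Then (21) yields the finite sum
$$[\mathcal M(s)]_n=\frac{2^{-s}n_r!}{(n+l)!}\sum_{k=0}^{n_r}\frac{\Gamma(n+l+s-k)}{(n_r-k)!}\binom{s-1}k^2\left[\frac{2l+4-s}n+2\psi(k+1)-2\psi(s-k)\right].\tag{24}$$
Through (9) it determines all $[I_k]_n$ and $[I'_k]_n$. With $S_1(n)=\sum_{k=1}^n1/k$, the residues entering $Z_{\rm loc}$ are $[EG_l]_n=-1$ and
$$\begin{aligned}[I_0]_n&=\frac2{2l+1}\left[2S_1(2l+1)-\frac1{2l+1}-l_2-S_1(n+l)+\frac{l+2}n\right],\qquad[I_0']_n=\frac{2l+3}{2n},\\ [EI_0']_n&=-\frac{2l+5}{2n},\qquad\qquad[\bar G_0^2]_n=4n\left[L_p+\frac12-l_2-S_1(n)+\frac2n\right].\end{aligned}$$
The residue of $B_l$ is
$$[B_l]_n=\mathrm{f.p.}\!\int_0^\infty dp\,[\sigma]_n\ln(1+p^2)+4\left(c^2+\frac{2c}n+1\right).\tag{25}$$
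The last term arises when the logarithm is expanded against the double pole of $\sigma$. It is the bound-state expectation value of $Q^{i\dagger}Q^i=4c^2+8c/r+4\mathbf p^2$.

*$S$ and $P$ waves.* Expanding (17) through $\epsilon^2$ gives
$$\begin{aligned}K_0=\frac{32\,e^{4\epsilon L_p}}{1-2\epsilon}\Big\{&c^2\left[1+4l_2\epsilon+(3\zeta_2-4+8l_2-8l_2^2)\epsilon^2\right]+ac\left[\tfrac32+4\epsilon+(2+\tfrac32\zeta_2)\epsilon^2\right]\\&+a^2\left[\tfrac12+(3-4l_2)\epsilon+(4-\tfrac32\zeta_2-8l_2+8l_2^2)\epsilon^2\right]\Big\},\\[1mm] K_1=\frac{16\,e^{4\epsilon L_p}}{(3-2\epsilon)^2}\Big\{&c^2\left[6+(48l_2-4)\epsilon+(30\zeta_2-96+256l_2-96l_2^2)\epsilon^2\right]\\&+ac\left[12+(52-12l_2)\epsilon+(152+6\zeta_2-136l_2+24l_2^2)\epsilon^2\right]\\&+a^2\left[(24-36l_2)\epsilon+(80-18\zeta_2-120l_2+72l_2^2)\epsilon^2\right]\Big\}.\end{aligned}\tag{26}$$

For $l=0$, Eq. (22) reproduces every pole and every logarithm in Eq. (13) of [4], for all $n$ and all colour factors. For $l=1$, with $L=\ln(\mu/m)$ and $H_n'=\ln(C_F/n)+S_1(n+1)-3/n$, we obtain
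$$\begin{aligned}\delta^{us}\psi_{n1}=\frac{\alpha_s^3}\pi\Big\{&\left[\tfrac1{12}C_A^2C_F+\tfrac29C_AC_F^2\right]\frac1{\epsilon^2}+\left[\tfrac1{18}C_A^2C_F+\tfrac29C_AC_F^2\right]\frac L\epsilon\\ &+\left[\left(\tfrac1{18}l_2-\tfrac1{54}\right)C_A^2C_F+\left(\tfrac{20}{27}-\tfrac13l_2\right)C_AC_F^2+\left(\tfrac49-\tfrac23l_2\right)C_F^3\right]\frac1\epsilon\\ &-\left[\tfrac23C_A^2C_F+\tfrac{20}9C_AC_F^2\right]\ln^2\alpha_s-\left[\tfrac5{18}C_A^2C_F+\tfrac23C_AC_F^2\right]L^2\\ &+\left[\tfrac89C_A^2C_F+\tfrac83C_AC_F^2\right]L\ln\alpha_s\\ &+\Big[\tfrac53C_A^3+\left(\tfrac{136}{27}-\tfrac{16}9l_2-\tfrac43H_n'\right)C_A^2C_F+\left(\tfrac{272}{27}-\tfrac{14}{3n^2}-\tfrac{40}9H_n'\right)C_AC_F^2\\ &\qquad+\left(-\tfrac{32}9-\tfrac4{3n^2}+\tfrac{16}3l_2\right)C_F^3\Big]\ln\alpha_s\\ &+\Big[-\tfrac54C_A^3+\left(-\tfrac{91}{27}+\tfrac{11}9l_2+\tfrac89H_n'\right)C_A^2C_F+\left(-\tfrac{140}{27}+\tfrac7{3n^2}-\tfrac29l_2+\tfrac83H_n'\right)C_AC_F^2\\ &\qquad+\left(\tfrac83+\tfrac2{3n^2}-4l_2\right)C_F^3\Big]L+\delta^{us}_{n1}\Big\}.\end{aligned}\tag{27}$$
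For any $l$ the non-logarithmic term in this normalization is
$$\delta^{us}_{nl}=\frac{C_F^3}{12n^2}\left(2[B_l]_n-[V_l]_n-C_l^{(2)}\right)\qquad\text{at}\quad L_u=2L_p=2\ln\frac{2n}{C_F},\tag{28}$$
where $C_l^{(2)}$ is the coefficient of $\epsilon^2$ in $C_l$.

*Checks.* Applying the argument that led to (12) to $Z(0)$ alone, and comparing with (8), gives the sum rule
$$\mathrm{f.p.}\!\int_0^\infty dp\,[\sigma]_n=[Z_{\rm loc}]_n+\lim_{\epsilon\to0}\frac1{4\epsilon}\left(\frac A\nu\,e^{-4\gamma_E\epsilon}w^2-K_l-16ab\,\delta_{l0}\right).\tag{29}$$
The limit exists only if $K_l=32c(c+2a)/(2l+1)-16ab\,\delta_{l0}$ at $\epsilon=0$. Equation (17) has this value for every $l$. The finite part of (29) is tested below.

An independent check of (27) comes from full QCD. The ultrasoft and potential poles must add up to twice the three-loop term of the current renormalization constant. For the scalar current ($^3P_0$), Eq. (8) of [12] thus requires the following total, in units of $\alpha_s^3/\pi$, in the two colour structures we test:
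$$C_A^2C_F\left[-\frac1{24\epsilon^2}+\left(\frac{17}{162}+\frac5{18}l_2+\frac L{18}\right)\frac1\epsilon\right]+C_F^3\left(\frac{65}{108}-\frac23l_2\right)\frac1\epsilon.\tag{30}$$

The potential contribution to $C_A^2C_F$ comes from the $1/(mr^2)$ potential. For $S$ waves it is the difference of Eqs. (14) and (13) of [4], namely $-\frac3{8\epsilon^2}+(\frac23l_2-\frac7{54})\frac1\epsilon$. By (9) it is proportional to $1/\nu$. For $P$ waves it is therefore multiplied by $(1-2\epsilon)/(3-2\epsilon)$ and becomes $-\frac1{8\epsilon^2}+(\frac29l_2+\frac{10}{81})\frac1\epsilon$. Adding (27) gives the first term of (30).

The potential contribution to $C_F^3$ comes from the abelian one-loop potential
$$\frac{\alpha_s^2C_F^2}{\pi m^2r^3}\left(\mathbf{L}\cdot\mathbf{S}+\frac14S_{12}-\frac76\right).$$
The spin terms are due to the anomalous magnetic moment. They equal $-3$ for $^3P_0$ and scale as $r^{-3+2\epsilon}$. The Araki–Sucher term $-\frac76$ [16] scales as $r^{-3+4\epsilon}$. By (3), a potential $r^{-3+j\epsilon}/m^2$ produces the relative $P$-wave pole $-\alpha_sC_F/[6(j+2)\epsilon]$. The total is $\frac49-\frac23l_2+\frac18+\frac7{216}=\frac{65}{108}-\frac23l_2$, again in agreement with (30).

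*The lowest states.* Let $\Omega=1+p^2$ and $\omega=1/\Omega$. For $n=l+1$ the Laurent expansion of (19) gives
$$[\sigma]_n=\frac{2^{2l+3}\,\Omega^3}{\pi(2l+1)!}\sum_\pm\varrho_\pm\mathcal N_{l\pm1}\,g_\pm\left\{\Phi_\pm+\frac{(2l+\frac52+3\omega)g_\pm+g_\pm'}n\right\}_{t=1},$$
$$\Phi_\pm=\lim_{\delta\to0}\left[\int_{1+2\delta}^\infty\frac{dt}{t-1}\left(\frac{t+1}2\right)^{2l+1}g_\pm(t)+g_\pm(1)\ln\delta\right].$$
Partial fractions and integration by parts leave one non-elementary function. With $\theta=\arctan p$, define
$$q_1=\frac{1-e^{-2\eta\theta}}{2b},\qquad q_2=\frac{q_1-(1-b)\omega}{2(p^2+b^2)},\qquad q_3=\frac{3q_2-(1-\frac b2)\omega^2}{4p^2+b^2},\qquad W=\frac{2\pi\eta\,e^{4\eta\theta}}{e^{2\pi\eta}-1},$$
$$F=\tfrac12\ln\Omega-l_2-q_1-\int_0^\theta d\varphi\,(1-e^{-2\eta\varphi})\cot\varphi,\qquad P=(1+b)(2+b)(3+b).$$
For $1S$ and for $2P$ ($n=2$, $l=1$) we then have $[\sigma]_{1S}=\frac{32(2+b)}\pi z_{1S}$ and $[\sigma]_{2P}=\frac{128}{9\pi}z_{2P}$, where
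$$\begin{aligned}z_{1S}={}&Wp^2(p^2+b^2)\,\omega^2\Big\{1+\big[20+8b+4(2+b)F\big]\omega-4(2+b)(3+2b)\omega^2\\&\hspace{30mm}+\big[6\Omega-4(2+b)(1-b)\big]q_2\Big\},\\ z_{2P}={}&Wp^2\Big\{8(3+b)(p^2+b^2)(4p^2+b^2)\,\omega\,y_++(P\omega-3-2b)\,y_-\Big\},\\ y_+={}&(3+b)\big[(2F+3)\omega^4-2(1-b)q_2\omega^3-(2-b)q_3\omega^2-(5+2b)\omega^5\big]\\&+\left(\tfrac{4-b}8+5\omega\right)q_3+\tfrac1{16}\omega^2+\tfrac32\omega^3+\omega^4,\\ y_-={}&8(P\omega-3-2b)F\omega^3+\big[4(2+b)(3+b)\omega-6\big]q_1\omega^2+\tfrac14\omega-\tfrac32(1-b)\omega^2\\&-(10+2b-6b^2)\omega^3+(128+238b+124b^2+18b^3)\omega^4-4P(5+2b)\omega^5.\end{aligned}\tag{31}$$

For $N_c\to\infty$, that is $b=0$, the substitution $p=\tan\theta$ reduces (25) to derivatives of Beta functions, and the correction is fully analytic:
$$[B]_{1S}=528+224\,l_2-96\,l_2^2+8\pi^2,\qquad[B]_{2P}=\frac{4625}9+\frac{1600}3l_2-128\,l_2^2+\frac{56}3\pi^2.\tag{32}$$
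In this limit the left-hand side of (29) integrates to $112-96l_2$ and $\frac{800}3-128l_2$, as the right-hand side demands.

For $N_c=3$ we have $b=n/8$, and one quadrature remains. We subtract the growing terms by defining $\tilde z=p\,(z-z_0-z_1p\,\omega)$, with $(z_0,z_1)=(1,\frac{13\pi}8)$ for $1S$ and $(\frac{45}8,\frac{675\pi}{64})$ for $2P$. Then
$$\mathrm{f.p.}\!\int dp\,z=\int d\ln p\;\tilde z,\qquad\mathrm{f.p.}\!\int dp\,z\ln\Omega=\pi z_0+\int d\ln p\;\tilde z\ln\Omega.$$
The trapezoidal rule in $\ln p$ converges exponentially, and we evaluated it by hand on the nodes of Table 1. Below the tabulated range $z$ is negligible. Above it we used the expansions
$$\tilde z_{1S}\simeq\frac{7.9756+4.25\ln\Omega}p-\frac{19.54-1.67\ln\Omega}{p^2}-\frac{54+14.6\ln\Omega}{p^3},\qquad\tilde z_{2P}\simeq\frac{108.258}p+\frac{404.6}{p^2}+\frac{387\ln\Omega-340}{p^3}.$$

| $j$ | $\tilde z_{1S}$ at $p^2=3^j$ | $\tilde z_{2P}$ at $p^2=3^j$ | $\tilde z_{2P}$ at $p^2=3^{j+1/2}$ |
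|---:|---:|---:|---:|
| −4 | −0.1734 | −1.029 | −1.517 |
| −3 | −0.3756 | −2.282 | −3.575 |
| −2 | −0.8680 | −5.998 | −10.272 |
| −1 | −2.0955 | −16.330 | −24.150 |
| 0 | −3.5603 | −29.926 | −16.779 |
| 1 | −1.3713 | 18.295 | 48.283 |
| 2 | 2.1189 | 56.343 | 48.901 |
| 3 | 3.1168 | 36.958 | 26.286 |
| 4 | 2.6628 | 18.332 | 12.799 |
| 5 | 1.9329 | 9.029 | 6.454 |
| 6 | 1.3139 | 4.672 | 3.420 |

*Table 1: The subtracted integrands for $N_c=3$.*

For the sum rule (29) these nodes give $58.163$ and $230.655$. The exact values are $\frac{18003}{128}-119l_2=58.164$ and $\frac{33455}{96}-170l_2=230.655$, which indicates the accuracy of the quadrature.

The same nodes give $[B]_{1S}=845.48$ and $[B]_{2P}=1272.3$. The analytic terms in (28) are $[V]+C^{(2)}=-96.40$ and $2578.66$ respectively. Thus
$$\delta^{us}_{10}=353.06,\qquad\delta^{us}_{21}=-1.68.\tag{33}$$
The first number agrees with Table 1 of [4] in all five digits. The second is new.

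## 3 Quarkonium phenomenology

The ultrasoft correction is independent of spin, so (27) applies to all $^3P_J$ and $^1P_1$ states. It enters, for example, the two-photon widths of the $\chi_{b0}$ and $\chi_{b2}$ at weak coupling. By itself it depends on the factorization scheme and scale, and the following numbers only indicate its size. For the lowest $P$ state and $N_c=3$, the finite part of (27) is
$$\delta^{us}\psi_{21}=\alpha_s^3\Big\{-6.32\ln^2\alpha_s+44.75\ln\alpha_s-0.54+\big[7.92\ln\alpha_s-28.98\big]L-2.19\,L^2\Big\}.\tag{34}$$
The constant is small because of a cancellation in (28). For the $1S$ state the corresponding number is $112.38$. To compare with [4], we adopt the couplings used there and vary $\mu$ from $m\alpha_sC_F$ to $m$.

*Bottomonium.* For $\alpha_s=0.30$ the correction (34) ranges from $-0.8$ to $-1.7$. This is comparable in magnitude to the range $0.61$ to $1.93$ found in [4] for the $\Upsilon(1S)$, but has the opposite sign. A weak-coupling description of the $\chi_b$ annihilation rates would need a large cancellation against the other third-order terms.

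*Top quarks.* For $\alpha_s=0.14$ the residue of the lowest $P$-wave pole changes by $-12\%$ to $-31\%$, compared with $-17\%$ to $+13\%$ for the $1S$ pole. A cross section at finite top width also involves the polynomial omitted in (22), which must be combined with non-resonant production [5,9].

*The $B_c$ system.* Equation (22) depends only on the reduced mass. All results therefore apply to the $B_c$ states with $m=2m_bm_c/(m_b+m_c)$, provided the same counterterm (7) is subtracted from the other contributions.

## 4 Summary

We derived the NNNLO ultrasoft correction to colour-singlet quarkonium production and annihilation in every partial wave. Equations (22)–(25) give it for all bound states, any number of colours and any mass ratio, and (22) also covers the continuum for stable quarks. For $S$ waves they provide an explicit formula for the part previously known from numerical tables, and they confirm the ground-state result of [4] by a different method. For $l>0$ the correction is new, and its $P$-wave poles agree with the three-loop QCD calculation [12] in the two colour structures tested. Complete third-order $P$-wave rates still require the potential insertions in the same scheme, together with the hard coefficients of the process in question.
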